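\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{When Finite Risk Capital Can Make a Market Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang argued that speculators need infinite risk capital to remove the predictability that producers put into prices. I determine when this is true, for finite Markov flows of producers' orders and arbitrary non-anticipating speculators. The price can be made a random walk with a finite mean square position $V$ if and only if the long-run cumulants of the flow satisfy $\kappa_2\kappa_4+2\kappa_2^3\ge\kappa_3^2$. For a price moving by unit ticks, the least negative entropy is generically asymptotic to $(1-\sqrt{\kappa_2})^4/8V$. In the remaining cases it is $V^{-5+o(1)}$, $\exp(-V^{1+o(1)})$ or zero.
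\end{abstract}

\section{The Dispute}

Does competition turn prices into a random walk? Zhang \cite{z01,z99} answers no. Producers trade for reasons outside the market and leave patterns in the price, and speculators cannot erase these patterns without unbounded stakes. He estimates that reducing the probabilistic edge to $\rho$ takes a position of order $1/\rho$ and a capital of order $\rho^{-\gamma}$, with $\gamma=2$, or $3$ under another assumption. The estimate is heuristic. As he points out, it covers one strategy at one frequency, and a full treatment must couple all frequencies. His test on the Minority Game \cite{cmz} even goes the other way, since there enough speculators remove the measured predictability.

Much of the other work explains residual inefficiency by costs and incentives. Grossman and Stiglitz \cite{gs}, G\^arleanu and Pedersen \cite{gp} and most recently Sonntag \cite{so} obtain floors from the cost of information or of trading capacity. Shleifer and Vishny \cite{sv} study arbitrageurs whose funds can be withdrawn. In the grand-canonical Minority Game, predictability survives when all speculators face a cost of playing \cite{cm,gd}. These results rest on specified preferences or learning rules. They leave open what the best conceivable speculators could do with a given position.

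I answer that question. Zhang's exponent $\gamma=2$ turns out to be exact for generic producers, and I find its constant. His claim fails on an explicit set of flows, which is described by four cumulants.

The closest mathematical results that I know come from other fields. With no producers, the problem of maximal entropy at a given mean square running sum is that of dc-free codes, studied by Justesen \cite{ju}. Strong approximation \cite{kmt} keeps two walks close, but the coupling looks into the future, which speculators cannot do. A variance appears as an obstruction to efficient coding in Harvey and Peres \cite{hp}. I use Gordin's martingale decomposition \cite{go}, Nagaev's spectral method \cite{na}, and the splitting of beliefs of Aumann and Maschler \cite{am}.

\section{Marginal Inefficiency at Finite Capital}

{\bf Producers} submit a net order $x_t=x(\xi_t)$ of mean zero. Here $\xi$ is a stationary, irreducible, aperiodic Markov chain on a finite set, with transition matrix $M$ and invariant law $\pi$. Put $X_t=x_1+\dots+x_t$. Let $\kappa_k$ be the limit of $1/t$ times the $k$th cumulant of $X_t$, and assume $D=\kappa_2>0$. The basic example is the $\pm1$ walk of \cite{z99} that repeats its last step with probability $D/(1+D)$. It is persistent for $D>1$ and anti-persistent for $D<1$.

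I recall the standard facts \cite{go,na}. On a small complex disc $|u|\le u_0$, the matrix $(M_{jl}e^{iux(l)})$ has a simple eigenvalue $e^{\psi(u)}$, where $\psi(u)=\sum_k\kappa_k(iu)^k/k!$. Its left and right eigenvectors $\ell(u),r(u)$ are analytic when normalized by $\sum_j\ell_j=\sum_j\pi_jr_j=1$. We take $u_0$ so small that $\operatorname{Re}\psi(u)\le-Du^2/4$ for real $u$. With $h(j)=\sum_{t\ge1}\E[x_t|\xi_0=j]$ we have $r_j(u)=1+iuh(j)+O(u^2)$, and
\[
d_t=x_t+h(\xi_t)-h(\xi_{t-1})
\]
are martingale differences of variance $D$.

{\bf Speculators} add their own orders, and the price moves by the total order $y_t$. The price and the speculators' aggregate position are thus
\[
P_t=y_1+\dots+y_t,\qquad Q_t=P_t-X_t .
\]
A \emph{strategy} is any process $y$ adapted to a filtration $(\F_t)$ in which $\xi$ is Markov with matrix $M$. So speculators may be arbitrarily many, collude, randomize and see the producers' whole past. They only cannot see the future. Their risk is
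\[
V_p=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\E|Q_t|^p .
\]
By \emph{finite risk capital} I mean $V_2<\infty$.

{\bf Efficiency} means, as in \cite{z99}, that the price is a random walk, with independent and identically distributed steps. If steps of any size are allowed, a mere martingale is cheap: the choice $y_t=d_t$ keeps $Q_t$ bounded. Independence is another matter.

\begin{theorem}\label{one}
Let $p>0$ and let $\nu$ be a law with finite support. There is a strategy with $V_p<\infty$ and independent price steps of law $\nu$ if and only if the first $\lfloor p\rfloor+2$ cumulants of $\nu$ are $\kappa_1,\dots,\kappa_{\lfloor p\rfloor+2}$. For $p=2$ the condition is necessary for every law $\nu$ on $\mathbb R$.
\end{theorem}

\begin{corollary}
Finite risk capital can make the price a random walk, with some step law, if and only if
\[
\kappa_2\kappa_4+2\kappa_2^3\ge\kappa_3^2 .
\]
This is impossible for every persistent walk and possible for every anti-persistent walk.
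\end{corollary}

\begin{proof}
We need a centered law with moments $m_2=\kappa_2$, $m_3=\kappa_3$, $m_4=\kappa_4+3\kappa_2^2$. The stated condition is Pearson's inequality $m_4\ge m_3^2/m_2+m_2^2$. It is necessary by the Cauchy--Schwarz inequality for $y$ and $y^2-m_2$. Conversely, give weight $s\in(0,1]$ to the centered two-point law with moments $m_2/s$ and $m_3/s$, and weight $1-s$ to zero. The fourth moment $m_3^2/m_2+m_2^2/s$ takes every allowed value.

For the $\pm1$ walk, the $2\times2$ eigenvalue gives $\frac{d}{ds}\psi(-is)=D\sinh s/\sqrt{1+D^2\sinh^2s}$. Hence $\kappa_3=0$ and $\kappa_4=D-3D^3$, and the condition reads $D^2(1-D)(1+3D)\ge0$.
\end{proof}

{\bf Negative entropy} measures what is left when efficiency is out of reach. Following \cite{z99}, let the price move by ticks $y_t=\pm1$, and put
\[
\Delta H=\ln2-\liminf_{T\to\infty}\frac1T H(y_1,\dots,y_T),
\]
where $H$ is Shannon entropy in nats. Let $I(V)$ be the infimum of $\Delta H$ over such strategies with $V_2\le V$. A fair coin has cumulants $0,1,0,-2$, and the first of these that the producers miss decides the behavior of $I$.

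\begin{theorem}\label{two}
There are constants $c,C>0$, depending on the producers, such that the following hold as $V\to\infty$.
\begin{itemize}
\item[(i)] If $D\ne1$, then $I(V)=(1+o(1))\dfrac{(1-\sqrt D)^4}{8V}$.
\item[(ii)] If $D=1$ and $\kappa_3\ne0$, then $cV^{-5}\le I(V)\le CV^{-5}(\ln V)^{18}$.
\item[(iii)] If $D=1$, $\kappa_3=0$ and $\kappa_4\neq-2$, then $e^{-CV\ln V}\le I(V)\le e^{-cV/(\ln V)^{3/2}}$.
\item[(iv)] If $D=1$, $\kappa_3=0$ and $\kappa_4=-2$, then $I(V)=0$ for large $V$.
\end{itemize}
\end{theorem}

Since $I$ is non-increasing, it is positive at every $V$ in cases (i)--(iii). To compare with Zhang, call $\rho=\sqrt{2I}$ the edge, and count capital by his Kelly rule as position divided by edge, $\sqrt V/\rho$. In case (i) this is asymptotic to
\[
\frac{(1-\sqrt D)^2}{2\rho^2},
\]
so $\gamma=2$. Cases (ii) and (iii) give $\gamma=6/5$ and $\gamma=1$, up to logarithms.

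Case (iv) contains flows quite unlike a coin. Add two independent persistent walks with parameter $D_0=(2+\sqrt7)/3$ and divide by $\sqrt{2D_0}$. Then $\kappa_2=1$, $\kappa_3=0$ and $\kappa_4=(1-3D_0^2)/2D_0=-2$. This flow can run at speed $\sqrt{2/D_0}>1$ for arbitrarily long, so no bounded position will do. A finite mean square position is enough.

Below, $c,C$ denote positive constants that may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm.

\section{Why Inefficiency Remains}

This section proves necessity in Theorem~\ref{one} and the lower bounds in Theorem~\ref{two}.

{\bf Stationary markets} are all we need to consider. Call a stationary process $(\xi_t,y_t,Q_t)_{t\in\mathbb Z}$ a \emph{market} if $y_t=x_t+Q_t-Q_{t-1}$ and $\xi$ is Markov with matrix $M$ given the joint past. Let $\G_t=\sigma(y_s:s\le t)$.

\begin{lemma}\label{stat}
If a strategy has $V_p<\infty$ and independent steps of law $\nu$, there is a market with such steps and $\E|Q_0|^p<\infty$. If $I(V)<\infty$, there is a market with $y_t=\pm1$ and $\E Q_0^2\le V$ in which $b_t=\E[y_t|\G_{t-1}]$ satisfies $\rho^2:=\E b_t^2\le2I(V)$.
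\end{lemma}

\begin{proof}
In the first case use the given strategy, and in the second a sequence of strategies approaching the infimum. View them from a uniform time in $\{1,\dots,T\}$, with $T\to\infty$ fast enough along the sequence. The moment bound gives tightness, and any limit in law is stationary. The moment bound passes to the limit by Fatou's lemma. The Markov property and independence pass to the limit when tested on bounded continuous functions of finitely many coordinates.

In the second case, the chain rule and Pinsker's inequality bound the time average of $\E\,\E[y_t|y_1,\dots,y_{t-1}]^2$ by $2I(V)+o(1)$. Hence in the limit $|\E[Gy_1]|\le\sqrt{2I(V)}\|G\|_2$ for every function $G$ of finitely many earlier steps. This gives $\rho^2\le2I(V)$.
\end{proof}

In a market, put $f_t(u)=\E[e^{-iuQ_t}r_{\xi_t}(u)|\G_t]$ for small real $u$. Since $P_n-Q_n=X_n-Q_0$, the Markov property gives
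\begin{equation}\label{eig}
\E[e^{iuP_n}f_n(u)|\G_0]=e^{n\psi(u)}f_0(u).
\end{equation}

{\bf Exact efficiency} forces the cumulants to match. Suppose the steps are independent with characteristic function $\hat\nu$, and $\E|Q_0|^p<\infty$. With $k=\lfloor p\rfloor$, dominated convergence gives
\[
f_t(u)=1+\sum_{j=1}^k\alpha_t^{(j)}u^j+o(|u|^k)\quad\text{in }L^1,
\]
with stationary, integrable, $\G_t$-measurable coefficients.

These coefficients are constants. Suppose so for the orders below $j$. Then \eqref{eig} with $n=1$ shows that $\E[\alpha_1^{(j)}|\G_0]-\alpha_0^{(j)}$ is an $L^1$ limit of constants. It has mean zero, so it vanishes, and $\alpha^{(j)}$ is a stationary martingale. Such a martingale is uniformly integrable and converges in $L^1$, so by stationarity its increments are zero. Thus $\alpha^{(j)}$ is measurable for $\bigcap_t\G_t$, and is constant by the zero--one law.

It follows that $\|f_0-\E f_0\|_1=o(|u|^k)$. Taking expectations in \eqref{eig} gives $\hat\nu^n-e^{n\psi}=o(|u|^k)$ uniformly in $n$. Put $z=\hat\nu e^{-\psi}$ and $N=\lfloor u^{-2}\rfloor$. For $n\le N$ we have $|e^{n\psi}|\ge c$, so $z^n=1+o(|u|^k)$. The identity $z^N-1=(z-1)\sum_{n<N}z^n$ now gives
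\[
\hat\nu(u)=e^{\psi(u)}+o(|u|^{k+2}).
\]
For finitely supported $\nu$ this is the required equality of cumulants. For general $\nu$ and $p=2$, the fourth central difference at zero gives $\E(2\sin(uy_1/2))^4=O(u^4)$. By Fatou's lemma $\nu$ has a fourth moment, and the same conclusion follows. This proves necessity in Theorem~\ref{one}.

{\bf The variance} gives the first lower bound. From now on take the second market of Lemma~\ref{stat}, with $V$ large. Put $q_t=Q_t-h(\xi_t)$ and $\hat q_t=\E[q_t|\G_t]$. Since $q_t-q_{t-1}=y_t-d_t$, the variables $\hat d_t=y_t-\hat q_t+\hat q_{t-1}$ are stationary martingale differences for $(\G_t)$. Their partial sums differ from those of $d_t$ by terms bounded in $L^2$, so $\E\hat d_t^2=D$. The triangle inequality and $\E\hat q_1^2=\E\hat q_0^2$ then give
\begin{equation}\label{var}
(1-\sqrt D)^2\le\|\hat q_1-\hat q_0\|_2^2=-2\E[\hat q_0b_1]\le2\rho(\sqrt V+C).
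\end{equation}
As $I(V)\ge\rho^2/2$, this is the lower bound in (i).

{\bf The skewness} matters when $D=1$. Define $\varphi_t$ by
\[
f_t(u)=1-iu\hat q_t+u^2\varphi_t(u).
\]
It is the conditional expectation of $u^{-2}(e^{-iuQ_t}r_{\xi_t}(u)-1+iuq_t)$. This expression is bounded by $C(1+|Q_t|)^2$, and its derivative in $u$ by $C\min\{(1+|Q_t|)^3,(1+|Q_t|)u^{-2}\}$. Therefore, for $0<u\le1/V$,
\begin{equation}\label{phi}
\|\varphi_0(u)\|_1\le CV,\qquad \|\varphi_0(u)\|_2\le Cu^{-2},\qquad
\int_0^{u_0}\|\varphi_0'(s)\|_1\,ds\le CV.
\end{equation}
The middle bound holds because $f_0$ is bounded.

From $\E[e^{iuy_t}|\G_{t-1}]=\cos u+ib_t\sin u$ we get by telescoping
\begin{equation}\label{coin}
\|\E[e^{iuP_n}|\G_0]-\cos^nu\|_2\le nu\rho .
\end{equation}
Splitting $\hat q$ into a martingale and its drift, and using \eqref{var}, gives $\|\hat q_n-\hat q_0\|_2\le n\rho+C(n\rho\sqrt V)^{1/2}$. Substitution in \eqref{eig} yields
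\begin{equation}\label{key}
\E[e^{iuP_n}\varphi_n(u)|\G_0]-e^{n\psi(u)}\varphi_0(u)
=\frac{e^{n\psi(u)}-\cos^nu}{u^2}(1-iu\hat q_0)+\mathrm{err},
\end{equation}
where
\[
\|\mathrm{err}\|_1\le\frac Cu\Big(n\rho+(n\rho\sqrt V)^{1/2}\Big).
\]

Suppose $\kappa_3\ne0$. Choose $u=1/(KV)$ and $n=\lceil u^{-2}\rceil$, and take expectations in \eqref{key}. The left side has modulus at most $CV$. The first term on the right has modulus at least $c/u=cKV$. For a large constant $K$ this forces $\|\mathrm{err}\|_1\ge c/2u$, and so $n\rho\sqrt V\ge c$. Thus $\rho\ge cV^{-5/2}$, which is the lower bound in (ii).

{\bf The kurtosis} is felt only by adding up many frequencies. Assume the hypotheses of (iii). Fix a large $K$, and put $J=\lceil KV\rceil$ and $u_j=V^{-3j}$ for $j\ge1$. Suppose that $\rho\le u_{J+1}^{10}$ for arbitrarily large $V$. I derive a contradiction.

By \eqref{phi} there is $j\le J$ such that $u=u_j$ and $u'=u_{j+1}$ satisfy
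\begin{equation}\label{close}
\|\varphi_0(u)-\varphi_0(u')\|_1\le C/K .
\end{equation}
Let $n=\lceil u^{-2}\rceil$. Then $n\rho\le u'^8$, so the error in \eqref{key} is $O(V^{-12})$ at both frequencies. Put
\[
Y=e^{iu'P_n}\varphi_n(u'),\qquad \bar Y=\E[Y|\G_0],\qquad \delta=\bar Y-\varphi_0(u').
\]
Since $nu'^2\le2V^{-6}$, \eqref{key} gives $\|\delta\|_1\le CV^{-5}$. Also $\|\delta\|_2\le Cu'^{-2}$.

The function $\Phi(z)=(1+|z|)\ln(1+|z|)-|z|$ on $\mathbb C$ has gradient of length $\ln(1+|z|)$ and Hessian at least $(1+|z|)^{-1}$. Taylor's formula at $\bar Y$ and the Cauchy--Schwarz inequality give
\[
\|Y-\bar Y\|_1^2\le CV\,\E\frac{|Y-\bar Y|^2}{1+|Y|+|\bar Y|}
\le CV\big(\E\Phi(Y)-\E\Phi(\bar Y)\big).
\]
By stationarity $\E\Phi(Y)=\E\Phi(\varphi_0(u'))$. By convexity and $\ln s\le\ln(u'^{-5})+u'^5s$, the last bracket is at most
\[
\E\big[|\delta|\ln(1+|\varphi_0(u')|)\big]\le5\|\delta\|_1\ln(1/u')+Cu'\le CKV^{-4}\ln V .
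\]
Hence $\|Y-\varphi_0(u')\|_1\to0$. Together with \eqref{close} and \eqref{coin} this shows that, up to errors $O(1/K)+o(1)$,
\begin{align*}
\E[e^{iuP_n}\varphi_n(u)]&\approx\E[e^{i(u-u')P_n}Y]\approx\E[e^{i(u-u')P_n}\varphi_0(u')]\\
&\approx\cos^n(u-u')\,\E\varphi_0(u')\approx e^{n\psi(u)}\E\varphi_0(u).
\end{align*}
The last step uses $|\cos^n(u-u')-e^{n\psi(u)}|\le CV^{-3}$. But by \eqref{key} the two ends differ by at least $e^{-1/2}|\kappa_4+2|/24-o(1)$. This is a contradiction if $K$ is large. So $\rho>V^{-30(J+1)}$ for large $V$, which is the lower bound in (iii).

\section{How Speculators Can Remove It}

{\bf Hiding the flow} is done by prescribing what an observer of the price will believe about $X_t$, and then trading so as to make those beliefs correct. The belief is a broad density that follows the price. Each step leaves a small error, which is allowed to diffuse away. The more cumulants match, the faster it does so. The difficulty is to keep the belief positive along every price path.

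\begin{lemma}\label{hide}
Let $y_1,y_2,\dots$ be independent with a finitely supported law $\nu$ and natural filtration $(\G_t)$, and let $\tau\le\infty$ be a stopping time. Let $Z_t$ be a martingale with steps bounded by $C_0$, and $v_t$ a real adapted process, with $Z_0=v_0=0$. Put
\[
\Theta_t(u)=e^{iuZ_t-v_tu^2/2},\qquad \lambda_t=\E[\Theta_t|\G_{t-1}]/\Theta_{t-1}.
\]
Suppose that, for an integer $m\ge3$, we have $|\lambda_t(u)-e^{\psi(u)}|\le C_0|u|^m$ for complex $|u|\le u_0$ and $t\le\tau$. Let $1<a<m-1$ and $\Lambda^2=\ln(e+1/(m-1-a))$. Suppose also that
\[
L^{a-1}\ge C_1\Lambda^a,\qquad |v_t|\le L^2/C_1\quad(t\le\tau),
\]
where $C_1$ is a sufficiently large constant. Then there are a strategy with independent steps of law $\nu$ and a random variable $\zeta$ such that, on $\{t\le\tau\}$, the conditional density of $R_t=\zeta+X_t-Z_t$ given $\G_t$ is at most
\[
C\omega_L(z),\qquad \omega_L(z)=L^{-1}(1+|z|/L)^{-a}.
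\]
The constants $C,C_1$ depend only on the producers, $C_0$, $m$ and a positive lower bound for $a-1$.
\end{lemma}

\begin{proof}
Convolve $\omega_1$ with a Schwartz probability density whose Fourier transform is supported in $[-1,1]$, and normalize. Call the result $g$, and put $g_L(z)=g(z/L)/L$. Then $c\omega_L\le g_L\le C\omega_L$ and $\omega_L*g_L\le Cg_L$. A large $C_1$ makes $L$ large.

\emph{Weights.} Let $\beta=(m-1)/2a>1/2$, and let $E_s$ be the event
\[
|Z_t-Z_{s-1}|\le C_2\Lambda(t-s+1)^\beta\quad\text{for all }t\ge s.
\]
By the maximal Azuma inequality on dyadic ranges of $t-s+1$, its complement has probability at most $2\sum_{k\ge0}\exp(-cC_2^2\Lambda^22^{(2\beta-1)k})$ given $\G_{s-1}$. For large $C_2$ this is at most $2e^{-cC_2^2\Lambda^2}(1+1/(2\beta-1))\le1/2$, by the choice of $\Lambda$. So
\[
W_{s,t}=\mathbb P(E_s|\G_t)/\mathbb P(E_s|\G_{s-1}),\qquad t\ge s-1,
\]
is a martingale in $t$ that starts at $1$ and stays in $[0,2]$. It vanishes once the inequality defining $E_s$ has failed.

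\emph{Beliefs.} For $t\le\tau$ define a real function $\Pi_t(j,z)$ by its Fourier transform in $z$:
\begin{equation}\label{belief}
\hat\Pi_t(j,u)=\hat g(Lu)\,\ell_j(u)\Big[\Theta_t+\sum_{s=1}^tW_{s,t}\,\Theta_{s-1}\,(e^{\psi}-\lambda_s)\,e^{(t-s)\psi}\Big].
\end{equation}
Let $\Pi^+(l,z)=\sum_j\Pi(j,z-x(l))M_{jl}$ denote one step of the producers. For $t>\tau$ put $\Pi_t=\Pi_{t-1}^+$. The conditional expectation of the bracket in \eqref{belief} given $\G_{t-1}$ is $e^\psi$ times the previous bracket. As $\ell$ is a left eigenvector and $\{t\le\tau\}\in\G_{t-1}$,
\begin{equation}\label{split}
\E[\Pi_t|\G_{t-1}]=\Pi_{t-1}^+\qquad\text{for all }t\ge1.
\end{equation}

\emph{Positivity.} Let $\chi$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Inserting $\chi(Lu)$ in \eqref{belief} changes nothing, and writes each term as $g_L$ convolved with a kernel. I bound the kernels by the following consequence of integration by parts. If the derivatives of orders $k=0,\dots,m$ of a function are bounded by $\eta B^ke^{-cB^2u^2}$, then its inverse Fourier transform is bounded by $C\eta B^{-1}(1+|z|/B)^{-m}$.

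Apply this to $\chi(Lu)(\ell_j(u)e^{-v_tu^2/2}-\pi_j)$, with $B=L$ and $\eta=C(L^{-1}+C_1^{-1})$. The first term of \eqref{belief}, at the point $Z_t+z$, is therefore $(\pi_j+O(L^{-1}+C_1^{-1}))g_L(z)$.

For the $s$th term apply it to
\[
\chi(Lu)\,\ell_j(u)\,e^{-v_{s-1}u^2/2}\,(e^\psi-\lambda_s)\,e^{(t-s)\psi},
\]
with $B^2=L^2+t-s$ and $\eta=CB^{-m}$. To check the hypothesis, take $|u|\le2/L$. The $k$th derivative of the product of the first three factors is $O(B^k)$. That of $e^\psi-\lambda_s$ is $O(|u|^{m-k})$, by Cauchy's estimates. That of $e^{(t-s)\psi}$ is $O(B^k(1+B|u|)^ke^{-cB^2u^2})$. Powers of $B|u|$ are absorbed by the Gaussian factor.

This kernel is centered at $Z_{s-1}$, and $|Z_t-Z_{s-1}|\le C_2\Lambda B^{2\beta}$ whenever $W_{s,t}\ne0$. So the weighted kernel at $Z_t+z$ has modulus at most
\[
CB^{-m-1}\big(1+|z|/(\Lambda B^{2\beta})\big)^{-m}.
\]
At most $4(2^kL)^2$ values of $s$ have $2^kL\le B<2^{k+1}L$. With $B_k=(2^kL)^{2\beta}$, the sum over $s$ is thus at most
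\[
C\sum_{k\ge0}B_k^{-a}\Big(1+\frac{|z|}{\Lambda B_k}\Big)^{-m}
\le C\Big(L+\frac{|z|}\Lambda\Big)^{-a}\le C\Lambda^aL^{1-a}\omega_L(z).
\]
The first inequality sums two geometric series, on either side of $B_k=|z|/\Lambda$, using $B_0\ge L$ and $m>a+1$. After convolution with $g_L$ we obtain, on every path and for $t\le\tau$,
\[
\Pi_t(j,Z_t+z)=\big(\pi_j+O(L^{-1}+C_1^{-1})\big)g_L(z).
\]
For large $C_1$ this is positive and at most $2\pi_jg_L(z)$. Since $\hat\Pi_t(j,0)=\pi_j$, every $\Pi_t$ is a probability density.

\emph{Trading.} Draw $\zeta$ given $\xi_0$ so that $(\xi_0,\zeta)$ has density $\Pi_0$. At time $t$, having seen $(\xi_t,\zeta+X_t)=(j,z)$, choose $y_t=y$ with probability
\[
\nu(y)\,\Pi_t^y(j,z)/\Pi_{t-1}^+(j,z),
\]
where $\Pi_t^y$ is $\Pi_t$ evaluated on the price path extended by $y$. These numbers sum to one by \eqref{split}. By induction and Bayes' rule, $y_t$ has law $\nu$ given $\G_{t-1}$, and $(\xi_t,\zeta+X_t)$ has density $\Pi_t$ given $\G_t$.
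\end{proof}

To finish Theorem~\ref{one}, take $Z=P$, $v=0$, $\tau=\infty$, $m=\lfloor p\rfloor+3$ and $p+1<a<m-1$. Then $\lambda_t=\hat\nu$, and the matching of cumulants is the hypothesis of the lemma. Since $Q_t=R_0-R_t$, we get $\sup_t\E|Q_t|^p<\infty$. This also proves Theorem~\ref{two}(iv).

{\bf A finite horizon} makes exact efficiency cheap even when a higher cumulant differs. I claim that for large $n$ there is a strategy with fair coin steps and $\max_{t\le n}\E Q_t^2\le w_n$, where
\begin{equation}\label{wn}
w_n=Cn^{1/3}(\ln n)^3\ \text{ in case (ii)},\qquad
w_n=C\ln n\,(\ln\ln n)^{3/2}\ \text{ in case (iii)}.
\end{equation}
In both cases use Lemma~\ref{hide} with $m=4$ and $a=3-1/\ln n$. For $t\le n$, the variable $X_t-Z_t=R_t-R_0$ is bounded by $Cn$. Hence
\begin{equation}\label{trunc}
\E[(X_t-Z_t)^2;t\le\tau]\le C\int\min(z^2,n^2)\,\omega_L(z)\,dz\le CL^{a-1}\ln n .
\end{equation}
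In case (iii), the choice $Z=P$, $v=0$, $\tau=\infty$ and $L^{a-1}=C_1\Lambda^a$ proves the claim.

In case (ii), the skewness is absorbed by letting the width of the belief follow the price. Set
\[
\theta_t=\sqrt{1+n^{-2/3}v_{t-1}},\qquad Z_t=Z_{t-1}+\theta_ty_t,\qquad
v_t=(1-n^{-2/3})v_{t-1}+\frac{\kappa_3y_t}{3\theta_t}.
\]
Freeze $Z$ and $v$ at the first time $\tau$ when $|v_t|>n^{1/3}\ln n$. For $t\le\tau$,
\[
\lambda_t(u)=e^{-(1-\theta_t^2)u^2/2}\cosh\Big(i\theta_tu-\frac{\kappa_3u^2}{6\theta_t}\Big)
=\exp\Big(-\frac{u^2}2-\frac{i\kappa_3u^3}6+O(u^4)\Big).
\]
So the lemma applies with $L^2=n^{1/3}(\ln n)^2$. Azuma's inequality for the geometrically weighted sum $v_t$ gives $\mathbb P(\tau\le n)\le2ne^{-c(\ln n)^2}$. Since $|Q_t|\le Cn$, this event contributes $o(1)$ to $\E Q_t^2$. Also $|\theta_t-1|\le n^{-1/3}\ln n$ up to $\tau$, so $\E(Z_t-P_{t\wedge\tau})^2\le n^{1/3}(\ln n)^2$. With \eqref{trunc} this proves \eqref{wn}.

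{\bf Unwinding} the position that accumulates requires a slight bias in the price, and this is where entropy is lost. Divide time into blocks $((k-1)n,kn]$.

\begin{lemma}\label{unwind}
Suppose a strategy has steps $y'_t=\pm1$ and position $Q'_t$, and there is a filtration $\HH_k\subset\F_{kn}$ with the following properties.
\begin{itemize}
\item[(a)] Block $k$ of $y'$ is $\HH_k$-measurable, and is a fair coin sequence independent of $\HH_{k-1}$.
\item[(b)] There are $(\HH_k)$-martingale differences $e_k$ with $|e_k|\le C_0n$ and $\E[e_k^2|\HH_{k-1}]\le w$, where $1\le w\le C_0n^2$.
\item[(c)] $\E(Q'_t-e_1-\dots-e_k)^2\le w'$ for $kn\le t\le(k+1)n$.
\end{itemize}
Then for small $\varepsilon>0$ there is a strategy with $\pm1$ steps and
\[
\sqrt{V_2}\le(1+o(1))\sqrt{\frac w{2\varepsilon}}+\sqrt{w'},\qquad
\Delta H\le(1+o(1))\frac{\varepsilon w}{4n^2}.
\]
Here $o(1)$ tends to zero with $\varepsilon$, uniformly in $n,w,w'$.
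\end{lemma}

\begin{proof}
Run $y'$ privately. Start with $s_0=0$, and put
\[
c_k=\operatorname{sgn}(s_k)\min(\varepsilon|s_k|,\varepsilon^{1/4}n).
\]
In block $k+1$, obtain $y_t$ by replacing $y_t'$ with $-\operatorname{sgn}c_k$, independently with probability $|c_k|/n$. Put $s_{k+1}=s_k+e_{k+1}+\sum(y_t-y_t')$, summing over the block.

Condition on $\HH_k$ and the earlier replacements. The steps of block $k+1$ are then independent with mean $-c_k/n$, and $\sum(y_t-y'_t)$ has variance at most $2|c_k|$. Thus $s_{k+1}=s_k-c_k+\eta_k$, where $|\eta_k|\le Cn$, and $\eta_k$ has conditional mean zero and conditional $L^2$ norm at most $\sqrt w+\sqrt{2|c_k|}$.

Let $\langle\cdot\rangle$ be the expectation averaged over any initial range of blocks. Put $B=\langle s_kc_k\rangle$ and $\sigma^2=\langle s_k^2\rangle$. We have $\langle c_k^2\rangle\le\varepsilon B$. Telescoping $\E s_k^2$ gives
\[
(2-\varepsilon)B\le\langle\eta_k^2\rangle\le\big(\sqrt w+(4\varepsilon B)^{1/4}\big)^2 .
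\]
As $w\ge1$, it follows that $B\le(1+o(1))w/2$.

Next use $|z+\eta|^3\le|z|^3+3z|z|\eta+3|z|\eta^2+|\eta|^3$ and $|s_k-c_k|^3\le|s_k|^3-s_k^2|c_k|$. Telescoping $\E|s_k|^3$ gives
\[
\langle s_k^2|c_k|\rangle\le\big\langle(3|s_k|+Cn)(2w+4|c_k|)\big\rangle\le Cw(\sigma+n).
\]
The definition of $c_k$ implies $s_k^2\le s_kc_k/\varepsilon+s_k^2|c_k|/(\varepsilon^{1/4}n)$. Therefore
\[
\sigma^2\le B/\varepsilon+C\varepsilon^{-1/4}(\sigma\sqrt w+w),
\qquad\text{and so}\qquad \sigma^2\le(1+o(1))\frac w{2\varepsilon}.
\]
Within block $k+1$, $Q_t-s_k$ is the term in (c) plus a partial sum of $y-y'$. The latter has averaged mean square at most $\langle c_k^2+2|c_k|\rangle\le Cw$. This bounds $V_2$.

A coin of mean $b$ has negative entropy $b^2/2+O(b^4)$, and conditioning only lowers entropy. Since $|c_k|/n\le\varepsilon^{1/4}$, the negative entropy per step is at most $(1+o(1))\langle c_k^2\rangle/2n^2$. This bounds $\Delta H$.
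\end{proof}

{\bf The upper bounds} of Theorem~\ref{two} now follow. In case (i), the speculators pass on the producers' orders one block late. Let $U_k$ be the sum of $d_t$ over block $k$. Draw the first block of $y'$ at random at time $0$. At time $kn$, draw a sum $S_{k+1}$ of $n$ fair coins, coupled by quantiles to the conditional law of $U_k$ given $\xi_{(k-1)n}$. Then draw block $k+1$ of $y'$ uniformly among the strings with that sum.

Let $\HH_k$ be generated by $\xi$ up to time $(k-1)n$ and the first $k$ blocks of $y'$. Put $e_1=0$ and $e_{k+1}=S_{k+1}-U_k$. From every starting state, $U_k/\sqrt n$ converges in law and in second moment to a centered Gaussian of variance $D$. So its quantile function converges in $L^2$, and the same holds for the coin sum with variance $1$. For any $\delta>0$ and a large fixed $n$, Lemma~\ref{unwind} therefore applies with $w=n((1-\sqrt D)^2+\delta)$ and $w'=Cn^2$. Taking $\varepsilon=(1+\delta)w/2V$ gives
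\[
\limsup_{V\to\infty}V\,I(V)\le\tfrac18(1+\delta)\big((1-\sqrt D)^2+\delta\big)^2 .
\]
Letting $\delta\to0$ completes (i).

In cases (ii) and (iii), restart the strategy of \eqref{wn} in each block. To make the blocks independent, feed it an auxiliary copy of the chain. The copy starts afresh from $\pi$, moves independently of $\xi$ until they meet, and follows $\xi$ afterwards. Given all earlier blocks it is a stationary chain. The meeting time has exponential tails, so the two cumulated flows differ by $O(1)$ in conditional mean square.

Let $\HH_k$ be the history of the first $k$ blocks, and $e_k$ the sum of $y'_t-d_t$ over block $k$. Lemma~\ref{unwind} applies with $w=w'=Cw_n$. A fixed small $\varepsilon$ gives
\[
I(Cw_n)\le Cw_n/n^2 .
\]
Take $n=\lfloor cV^3/(\ln V)^9\rfloor$ in case (ii), and $n=\lfloor\exp(cV/(\ln V)^{3/2})\rfloor$ in case (iii). This completes the proof of Theorem~\ref{two}.

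\section{Minority Game Revisited}

In the Minority Game of \cite{z01,cmz}, a finite number of speculators brings the predictability to zero. Zhang regards this as a defect of the model. Counting positions removes the conflict.

In that game a public signal $\mu(t)$ is drawn uniformly from a finite set, independently of the past, and announced before each round. The producers' total action $x_t$ is a fixed function of $\mu(t)$. Its variance $D$ is of the order of the number of producers. The price step is the total action $A(t)$, so the speculators hold $Q_t=\sum_{s\le t}(A(s)-x_s)$. Let $b_t$ be the conditional mean of $A(t)$ given the whole public record, that is, the signals up to $t$ and the earlier prices. Put $H_{\rm all}=\limsup_T T^{-1}\sum_{t\le T}\E b_t^2$.

\begin{proposition}
For any number of speculators and any learning rule with $V_2\le V$,
\[
H_{\rm all}\ge\big(\sqrt{V+D}-\sqrt V\big)^2 .
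\]
\end{proposition}

\begin{proof}
Take $t$ uniform in $\{1,\dots,T\}$ and write sd for the standard deviation. The conditional mean of $Q_t$ given $t$ and the public record is $Q_{t-1}-x_t+b_t$, and $x_t$ is independent of $Q_{t-1}$. Hence
\[
\operatorname{sd}(b_t)\ge\sqrt{\operatorname{sd}(Q_{t-1})^2+D}-\operatorname{sd}(Q_t).
\]
Let $T\to\infty$ along a sequence on which $\E Q_T^2$ is bounded. The two standard deviations on the right then differ by $o(1)$, and are at most $\sqrt V+o(1)$. The function $\sqrt{s^2+D}-s$ is decreasing.
\end{proof}

If $x_t$ is centered and orders are divisible, the rule $Q_t=\sqrt{V/(V+D)}\,(Q_{t-1}-x_t)$ attains the bound. For large $V$ the bound is about $D^2/4V$, the same power as in Theorem~\ref{two}(i).

The predictability measured in \cite{cmz} conditions on the current signal only. When it vanishes in the presence of producers, either the speculators carry an infinite mean square position, or the price remains predictable from the rest of the public record.

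\section{Conclusion}

Whether finite risk capital can make prices a random walk is decided by four cumulants of the producers' flow. For persistent walks it cannot, whatever step law is aimed at. For a price on unit ticks the generic obstruction is the law $V\,\Delta H\gtrsim(1-\sqrt D)^4/8$, and this constant is attained. The answer depends on how risk is measured, since each further moment of the position brings in one further cumulant.

The lower bounds hold for all speculators, so they hold in any equilibrium of the model. The constructions show only what is feasible, and I do not claim that they are profitable. The logarithmic gaps in cases (ii) and (iii) remain open, as do producers who have long memory or react to the price.

\end{document}
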